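\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\title[Smooth and topological double sliceness]{Separating smooth and topological double sliceness with one 2--handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meier's theorem that infinitely many smoothly slice knots are doubly slice in the topological category but not in the smooth one. The examples have genus one. If the branched double cover of one of them embedded smoothly in $S^4$, then adding a single 2--handle to one side of the embedding would give a definite 4--manifold bounded by a surgery on a knot. One correction term of that surgery rules this out. As a corollary, we recover infinitely many rational homology 3--spheres whose embeddings in $S^4$ can be locally flat but never smooth.
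\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

A knot in $S^3$ is \emph{smoothly doubly slice} if it is the equatorial cross-section of a smoothly unknotted 2--sphere in $S^4$. It is \emph{topologically doubly slice} if the same holds for a locally flat, topologically unknotted sphere. The study of such knots goes back to a problem of Fox \cite{Fox}. Zeeman's twist-spinning theorem supplies the examples $K\#(-K)$ \cite{Zeeman}, and Sumners added $9_{46}$ and found obstructions in the Seifert form \cite{Sumners}. Finer obstructions came from Gilmer and Livingston \cite{GL}, Friedl \cite{Friedl}, and Kim \cite{Kim}. These all hold for locally flat spheres, so they cannot tell the two notions apart.

Meier was the first to separate the two notions among smoothly slice knots. The purpose of this paper is to give a short proof of his main result \cite[Theorem A]{Meier}.

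\begin{lettertheorem}\label{thm:main}
Infinitely many smoothly slice knots are topologically doubly slice without being smoothly doubly slice. More precisely, for each odd prime $p$ there is a genus one ribbon knot $K_p$ of determinant $p^2$ with these properties.
\end{lettertheorem}

Meier's knots are obtained by infecting $T_{2,p}\#T_{2,-p}$ with Whitehead doubles of the trefoil. He determines all $p^2$ Heegaard Floer correction terms of their branched double covers. This involves the surgery exact triangle, the knot Floer complex of a connected sum of Whitehead doubles with $T_{p,p+1}$, and a grading bound on reduced Floer homology. Later, Kim and Kim \cite[Theorem 1.3]{KK} gave another example, a satellite of a Whitehead double with pattern $9_{46}$. Their proof rests on an estimate of Cochran, Harvey, and Horn \cite[Sections 8 and 9]{CHH} for a correction term of the 3--fold branched cover. Related estimates for genus one knots appear in \cite{CH,CK}.

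Our knots are satellites with pattern the pretzel knot $P(p,-p,p)$, so $K_3$ is of the type considered by Kim and Kim. From Meier we take the overall plan: infect with a Whitehead double, pass to the branched double cover, and blow down to reach a surgery on a connected sum with a torus knot. The use of definite cobordisms follows \cite{CHH,CH,CK}, and the final numerical test is of the kind applied to surgeries in \cite{OwS,AG}.

The simplification comes from where the 2--handle is attached. We attach it to a hypothetical rational homology ball, along a curve that is null-homologous in that ball, and obtain a 4--manifold with intersection form $\langle 1\rangle$. No Floer invariant of the branched cover then has to be computed. All that remains is to write down one cycle, with three terms, in a knot Floer complex. The only Floer-theoretic fact needed about the Whitehead double is the value of $\tau$.

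As in \cite{Meier}, the proof has the following consequence.

\begin{lettercorollary}\label{coro:embed}
The branched double covers $\Sigma_2(K_p)$ are pairwise distinct rational homology 3--spheres. Each has a locally flat embedding in $S^4$, and none has a smooth one.
\end{lettercorollary}

The further results of \cite{Meier} on the double concordance group are not treated here, and no result of that paper is used in the proof.

\subsection*{Organization}
Section \ref{section:background} recalls the homology of an embedding in $S^4$ and outlines the argument. Section \ref{section:geometry} defines the knots, finds their topological double slicings, and describes the 2--handle. Section \ref{section:HF} states the facts we quote from Heegaard Floer theory, and Section \ref{section:proof} proves Theorem \ref{thm:main} and Corollary \ref{coro:embed}. The three-term cycle is in Appendix \ref{appendix}.

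\section{Background and outline of proof}\label{section:background}

The link between double slicing and embeddings is an observation from \cite{GL}.

\begin{proposition}\label{prop:cover}
The branched double cover $\Sigma_2(K)$ of a smoothly (respectively, topologically) doubly slice knot $K$ has a smooth (respectively, locally flat) embedding in $S^4$.
\end{proposition}

\begin{proof}
The double cover of $S^4$ branched along an unknotted sphere is $S^4$, and the preimage of the equator is $\Sigma_2(K)$.
\end{proof}

For a rational homology sphere $Y$, write $\lk_Y$ for the rational linking number of disjoint curves. Its reduction modulo $\Z$ is the linking form on $H_1(Y)$. The next lemma is classical (cf.\ \cite{Hantzsche,GL}).

\begin{lemma}\label{lemma:split}
Let $Y\subset S^4$ be a smoothly embedded rational homology 3--sphere, splitting $S^4$ as $W_1\cup_YW_2$. Let $G_k$ be the kernel of $H_1(Y)\to H_1(W_k)$. Then each $W_k$ is a rational homology ball with $H_2(W_k)=0$ and $H_1(W_k)\cong H_1(Y)/G_k$. Moreover, $H_1(Y)=G_1\oplus G_2$, and the linking form vanishes on each $G_k$.
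\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence gives $H_n(Y)\cong H_n(W_1)\oplus H_n(W_2)$ for $n=1,2$, and Alexander duality gives $H_3(W_k)=0$. Since $H_2(Y)=0$, this proves all but the last claim. If two disjoint curves in $Y$ bound surfaces in the rational homology ball $W_k$, then their linking number is, up to sign, the intersection number of the surfaces. In particular, it is an integer.
\end{proof}

Here is the outline. The manifold $Y_p=\Sigma_2(K_p)$ has first homology $\Z_p\oplus\Z_p$, and its linking form vanishes on exactly two subgroups of order $p$. In a smooth embedding, each of these dies on one side. We choose a curve $\mu$ generating one of them, and attach a 2--handle along $\mu$ to the side where it dies. The result is positive definite and unimodular, and its boundary is $p^2$--surgery on a knot $L$. This forces a certain correction term of the surgery to be at most $0$, whereas it equals $2$.

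\section{Geometric considerations}\label{section:geometry}

Throughout, $p$ is an odd prime and $J$ is a knot satisfying
\begin{equation}\label{eqn:J}
\Delta_J=1,\qquad g(J)=1,\qquad \tau(J)=-1.
\end{equation}
To be definite, let $J$ be the mirror image of the positive untwisted Whitehead double of the right-handed trefoil. The first two conditions hold by inspection of the usual Seifert surface, and the third is due to Livingston \cite{Livingston}. We write $J^r$ for the reverse of $J$, which also satisfies \eqref{eqn:J}.

\subsection{The knots $K_p$}\label{subsec:knots}

The standard Seifert surface for the pretzel knot $P(p,-p,p)$ consists of two disks joined by three bands $b_1,b_2,b_3$ with $p,-p,p$ half-twists. Our sign convention is that a band with $q$ half-twists contributes $q/2$ to the surface framing of a curve running over it. Let $\eta$ be a small circle around $b_1$. Infect along $\eta$ by $J$; that is, tie $J$ into $b_1$ without changing its framing. Call the resulting genus one surface $F$, and set $K_p=\partial F$. We continue to write $\eta$ for a small circle around $b_1$. See Figure \ref{fig:knot}(a).

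\begin{figure}[ht]
\centering
\begin{tikzpicture}[over/.style={preaction={draw=white,line width=4pt}}]
\filldraw[fill=gray!20] (0,0) rectangle (4,3.4);
\filldraw[fill=white] (0.6,0.4) rectangle (1.7,3.0);
\filldraw[fill=white] (2.3,0.4) rectangle (3.4,3.0);
\node[draw,fill=white,minimum width=9mm,minimum height=6mm] at (0.3,0.95) {$p$};
\node[draw,fill=white,minimum width=9mm,minimum height=6mm] at (2,0.95) {$-p$};
\node[draw,fill=white,minimum width=9mm,minimum height=6mm] at (3.7,0.95) {$p$};
\node[draw,fill=white,minimum width=9mm,minimum height=6mm] at (0.3,1.85) {$J$};
\draw[thick] (-0.015,2.723) arc (125:415:0.55 and 0.15);
\node at (-0.5,2.6) {$\eta$};
\node at (2,-0.5) {(a)};
\begin{scope}[xshift=5.8cm]
\draw[thick] (3.7,2.65) arc (90:270:0.13 and 0.28);
\foreach \x in {0.9,2.3,3.7} {\draw[over] (\x,2.4) arc (90:270:0.3 and 0.7);}
\draw[over,rounded corners=8pt] (0,0.1) rectangle (4.6,1.7);
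\foreach \x in {0.9,2.3,3.7} {\draw[over] (\x,1.0) arc (-90:90:0.3 and 0.7);}
\draw[thick,over] (3.7,2.09) arc (-90:90:0.13 and 0.28);
\node[draw,fill=white] at (0.9,2.45) {\small $J\#J^r$};
\node at (0.9,0.7) {$p$};
\node at (2.3,0.7) {$-p$};
\node at (3.7,0.7) {$p$};
\node at (4.85,0.9) {$0$};
\node at (3.7,2.9) {$\mu$};
\node at (2.3,-0.5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The surface $F$, with bands $b_1,b_2,b_3$ from left to right. (b) A surgery diagram for $Y_p=\Sigma_2(K_p)$, together with the curve $\mu$.}
\label{fig:knot}
\end{figure}

Deleting $b_3$ from $F$ leaves an annulus $F_{12}$ with core $J$, and deleting $b_1$ leaves an annulus $F_{23}$ with unknotted core. Both have framing $p/2-p/2=0$.

\subsection{Topological double sliceness}\label{subsec:top}

We use two results of Freedman and Quinn \cite[Theorems 11.7A and 11.7B, and Section 9.3]{FQ}.

\begin{theorem}\label{thm:freedman}\
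\begin{enumerate}
\item A knot with Alexander polynomial one bounds a locally flat disk $E\subset B^4$, with a product neighborhood $E\times D^2$, whose complement has fundamental group $\Z$.
\item A locally flat 2--sphere in $S^4$ whose complement has fundamental group $\Z$ is topologically unknotted.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:top}
The knot $K_p$ is ribbon and topologically doubly slice.
\end{proposition}

\begin{proof}
Cutting $b_1$ is a band move from $K_p$ to the two-component unlink $\partial F_{23}$, so $K_p$ is ribbon.

Let $E$ be a disk for $J$ as in Theorem \ref{thm:freedman}(1). Its product neighborhood induces the $0$--framing on $J$, so $\partial F_{12}$ bounds two parallel copies $E',E''$ of $E$. Build a locally flat sphere $\kappa\subset S^4$ from the bottom up, as follows. Start with $E'\cup E''$ in a 4--ball. Attach the band $b_3$ to reach $K_p$, which we place at the equator. Then cut $b_1$ at $\eta$, and cap off the resulting unlink with two maxima.

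The complement of $E'\cup E''$ in the 4--ball is the union of the exterior of $E$ and $E\times(D^2\setminus\{\text{two points}\})$, glued along $E\times\partial D^2$. The fundamental group of $E\times \partial D^2$ maps isomorphically to that of the exterior of $E$. By van Kampen's theorem, $\pi_1(B^4\setminus(E'\cup E''))$ is therefore the free group $\langle x,y\rangle$ of the twice-punctured disk. The curve $\eta$ encircles $F_{12}$, so it represents the class $xy$ of $\partial D^2$, up to conjugacy and orientation.

Each saddle of $\kappa$ adds a 2--handle to the complement, and each maximum adds a 3--handle \cite[Section 6.2]{GS}. Hence $x$ and $y$ generate $\pi_1(S^4\setminus\kappa)$. Since $\eta$ is disjoint from $F$, it can be pushed up, missing $\kappa$, to a level at which $b_1$ has been cut. There it bounds a disk in the complement. Thus $xy=1$, and $\pi_1(S^4\setminus\kappa)$ is cyclic. Its abelianization is $\Z$ by Alexander duality, so $\kappa$ is topologically unknotted by Theorem \ref{thm:freedman}(2).
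\end{proof}

\subsection{The branched cover and a 2--handle}\label{subsec:handle}

Let $Y_p=\Sigma_2(K_p)$, and let
$$L=T_{p-1,p}\#J\#J^r,$$
where $T_{p-1,p}$ is the positive torus knot.

\begin{lemma}\label{lemma:surgery}
There is a framed knot $\mu\subset Y_p$, with push-off $\mu'$, that has the following properties.
\begin{enumerate}
\item $H_1(Y_p)=\Z_p\alpha\oplus\Z_p\beta$ with $\beta=[\mu]$, and the linking form takes the value $2mn/p$ on the pair $(m\alpha+n\beta,m\alpha+n\beta)$.
\item $\lk_{Y_p}(\mu,\mu')=0$.
\item Surgery on $\mu$, with coefficient $+1$ relative to this framing, yields $S^3_{p^2}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The branched double cover of $P(p,-p,p)$ is surgery on a $0$--framed unknot $c$ and three of its meridians $m_1,m_2,m_3$, with framings $p,-p,p$ \cite{Montesinos,AK}. A ball around the twists of $b_k$ is covered by the surgery solid torus of $m_k$. The curve $\eta$, placed on the boundary of the first ball, lifts to two oppositely oriented, $0$--framed meridians of $m_1$. Infection along $\eta$ lifts to infection along these two curves, which ties $J\#J^r$ into $m_1$. This gives the diagram of $Y_p$ in Figure \ref{fig:knot}(b). Let $\mu$ be a $0$--framed meridian of $m_3$.

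Slide $m_1$ and $m_3$ over $m_2$ to free them from $c$, and then cancel $c$ against $m_2$. What remains is a link $A\cup B$, coming from $m_1$ and $m_3$ respectively, in which both framings are $p-p=0$. It consists of two $(-p)$--framed push-offs of the unknot $m_2$, with $J\#J^r$ tied into $A$. In other words, it is the torus link $T_{2,-2p}$ with a local knot in $A$. The curve $\mu$ is a $0$--framed meridian of $B$. The linking matrix $Q$ satisfies
$$Q=\begin{pmatrix}0&-p\\-p&0\end{pmatrix},\qquad -Q^{-1}=\begin{pmatrix}0&1/p\\1/p&0\end{pmatrix}.$$
The matrix $Q$ presents $H_1(Y_p)$, and $-Q^{-1}$ records the linking numbers in $Y_p$ of the $0$--framed meridians of $A$ and $B$. This proves (1) and (2).

For (3), give $\mu$ the coefficient $+1$ and blow it down. The unknot $B$ now has framing $-1$. Apart from its local knot, $A$ is the closure of the $p$--strand braid $(\sigma_1\cdots\sigma_{p-1})^{-1}$ with axis $B$. Blowing down $B$ adds a positive full twist, which changes this braid to $(\sigma_1\cdots\sigma_{p-1})^{p-1}$, and it raises the framing of $A$ by $p^2$. The result is $L$ with framing $p^2$.
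\end{proof}

\section{Heegaard Floer homology}\label{section:HF}

This section contains only quoted facts; see \cite{Hom} for an exposition. Coefficients are in the field $\F$ with two elements.

\subsection{Correction terms}

A rational homology sphere $Y$ with a $\spinc$ structure $\s$ has a correction term $d(Y,\s)\in\Q$, which changes sign with the orientation of $Y$. We state the Ozsv\'ath--Szab\'o inequality in its positive definite form.

\begin{theorem}[{\cite[Theorem 9.6]{OSabs}}]\label{thm:definite}
If $X$ is a smooth, compact, positive definite 4--manifold whose boundary is a rational homology sphere, then every $\ft\in\spinc(X)$ satisfies
$$4\,d(\partial X,\ft|_{\partial X})\leq c_1(\ft)^2-b_2(X).$$
\end{theorem}

\subsection{Knot complexes}\label{subsec:complexes}

For a knot $K\subset S^3$, let $C(K)=CFK^\infty(K)$ \cite{OSknots}. This is a graded complex with a basis whose elements have filtration levels $(i,j)\in\Z^2$. Write $C(K)_{m,n}$ for the subcomplex $C(K)\{i\leq m,\ j\leq n\}$. The homology of $C(K)$ in grading zero is $\F$, and we call a grading zero cycle \emph{generating} if its class is nonzero. We need the following standard properties.

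\begin{enumerate}
\item[(C1)] $C(K\#K')\simeq C(K)\otimes C(K')$, with filtration levels adding, and a tensor product of generating cycles is generating \cite{OSknots}.
\item[(C2)] Up to filtered homotopy equivalence, every basis element of $C(K)$ may be assumed to satisfy $|i-j|\leq g(K)$ \cite{OSknots}.
\item[(C3)] The subcomplex $C(K)\{i\leq0\}$ contains a generating cycle, whose image in the quotient $C(K)\{i=0\}$ generates the homology $\widehat{HF}(S^3)=\F$ of that quotient. By definition, $\tau(K)$ is the least $n$ for which this homology class has a representative in $C(K)\{i=0,\ j\leq n\}$ \cite{OStau}.
\item[(C4)] The complex of a positive torus knot is a staircase, whose step lengths are the gaps between the exponents of its Alexander polynomial \cite{OSlens}. The knot $T_{p-1,p}$ has genus $g=(p-1)(p-2)/2$ and polynomial $t^g-t^{g-1}+t^{g-p+1}-\cdots$. So its staircase begins with elements $x,w,y$ at levels $(0,g)$, $(1,g)$, $(1,g-p+2)$, where $x$ is a generating cycle and $\partial w=x+y$.
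\end{enumerate}

The complex $C(K)$ determines nonnegative integers $V_n(K)$, and $V_n(K)=0$ exactly when $C(K)_{0,n}$ contains a generating cycle. These integers compute the correction terms of positive surgeries.

\begin{theorem}[{\cite[Proposition 1.6]{NW}}]\label{thm:ni-wu}
Let $N>0$ and $0\leq n\leq N/2$. Let $\s_n$ be the restriction to $S^3_N(K)$ of the $\spinc$ structure on the trace of the surgery whose first Chern class is $2n-N$ times a fixed generator. Then
$$d(S^3_N(K),\s_n)=\frac{(N-2n)^2-N}{4N}-2V_n(K).$$
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

It remains to obstruct a smooth embedding of the branched cover.

\begin{proposition}\label{prop:no_embedding}
The manifold $Y_p$ does not embed smoothly in $S^4$.
\end{proposition}

\begin{proof}
Suppose that it does. By Lemma \ref{lemma:surgery}(1), a subgroup of $H_1(Y_p)$ on which the linking form vanishes lies in $\langle\alpha\rangle$ or in $\langle\beta\rangle$. The complementary subgroups $G_1$ and $G_2$ of Lemma \ref{lemma:split} must therefore be $\langle\alpha\rangle$ and $\langle\beta\rangle$, in some order. So one side of the embedding is a rational homology ball $W$, which we orient so that $\partial W=Y_p$, such that
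$$H_1(W)\cong\Z_p,\qquad H_2(W)=0,\qquad [\mu]=0\in H_1(W).$$

Let $X$ be the result of attaching a 2--handle to $W$ along $\mu$ with framing $+1$. By Lemma \ref{lemma:surgery}(3), $\partial X=S^3_{p^2}(L)$. Because $\mu$ is null-homologous in $W$, we have $H_1(X)\cong\Z_p$ and $H_2(X)\cong\Z$. A generator $S$ of $H_2(X)$ is the union of the core of the handle and a surface in $W$ bounded by $\mu$. By Lemma \ref{lemma:surgery}(2), this surface induces the given framing of $\mu$, so $S\cdot S=1$.

We claim that
\begin{equation}\label{eqn:bound}
d(\partial X,\s)\leq0\quad\text{for every $\s\in\spinc(\partial X)$ with $p\,c_1(\s)=0$.}
\end{equation}
Let $e\in H^2(X)$ be the image of $S$ under $H_2(X)\cong H^2(X,\partial X)\to H^2(X)$. Since $e(S)=1$, the universal coefficient theorem gives $H^2(X)=\Z e\oplus T$ with $T\cong\Z_p$. The restriction map to $H^2(\partial X)\cong\Z_{p^2}$ has kernel $\Z e$, so it carries $T$ onto the subgroup of elements killed by $p$. Given $\s$ as in \eqref{eqn:bound}, we can thus choose $t\in T$ such that $e+t$ restricts to $c_1(\s)$.

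The first Chern classes of the $\spinc$ structures on $X$ are odd on $S$, and they form a coset of $2H^2(X)=2\Z e\oplus T$. Hence $e+t=c_1(\ft)$ for some $\ft\in\spinc(X)$. As $H^2(\partial X)$ has odd order, a $\spinc$ structure on $\partial X$ is determined by its first Chern class, so $\ft$ restricts to $\s$. Finally, $c_1(\ft)^2=1=b_2(X)$, and Theorem \ref{thm:definite} gives \eqref{eqn:bound}.

Now take $n=p(p-3)/2$, so that $p^2-2n=3p$. The class $c_1(\s_n)$ is divisible by $p$ in $\Z_{p^2}$, so \eqref{eqn:bound} applies to $\s_n$. On the other hand, $V_n(L)=0$ by Lemma \ref{lemma:V} below, and Theorem \ref{thm:ni-wu} gives
$$d(\partial X,\s_n)=\frac{9p^2-p^2}{4p^2}=2.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{coro:embed}]
By Proposition \ref{prop:top}, $K_p$ is ribbon, hence smoothly slice, and it is topologically doubly slice. By Propositions \ref{prop:cover} and \ref{prop:no_embedding}, it is not smoothly doubly slice. The same two propositions show that $Y_p$ embeds in $S^4$ locally flatly but not smoothly. Since $\det K_p=|H_1(Y_p)|=p^2$, distinct primes give distinct knots and distinct manifolds. Each $K_p$ is nontrivial and bounds $F$, so it has genus one.
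\end{proof}

\appendix

\section{A knot Floer complex calculation}\label{appendix}

The following lemma uses only (C1)--(C4). Its first step is a simple case of Sato's analysis of genus one knots \cite{Sato}. For the Whitehead double, that step also follows from the description of its complex by Hedden, Kim, and Livingston \cite{HKL}.

\begin{lemma}\label{lemma:V}
For $L=T_{p-1,p}\#J\#J^r$ and $n=p(p-3)/2$, we have $V_n(L)=0$.
\end{lemma}

\begin{proof}
Note that $n=g-1$, where $g$ is the genus of $T_{p-1,p}$.

Take a model for $C(J)$ as in (C2), and a generating cycle $z\in C(J)\{i\leq0\}$. Since $\tau(J)=-1$, property (C3) allows us to add to $z$ the boundary of a chain in $C(J)\{i\leq 0\}$ so that all of its terms with $i=0$ have $j\leq-1$. The other terms have $i\leq-1$, and hence $j\leq0$ because $g(J)=1$. Thus
$$z=a+b,\qquad a\in C(J)_{-1,0},\qquad b\in C(J)_{0,-1}.$$
Since $z$ is a cycle, $\partial a=\partial b$ lies in both of these subcomplexes, so $\partial a\in C(J)_{-1,-1}$. The same argument for $J^r$ gives, in particular, a generating cycle $z'\in C(J^r)_{0,0}$.

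With $x,w,y$ as in (C4), consider the element
$$\zeta=x\otimes z+\partial(w\otimes a)=x\otimes b+y\otimes a+w\otimes\partial a$$
of $C(T_{p-1,p})\otimes C(J)$. The first expression shows that $\zeta$ is a generating cycle. The three terms of the second have filtration levels at most
$$(0,g-1),\qquad(0,g-p+2),\qquad(0,g-1),$$
respectively, and $g-p+2\leq g-1$. By (C1), $\zeta\otimes z'$ is a generating cycle in $C(L)_{0,g-1}$. Therefore $V_{g-1}(L)=0$.
\end{proof}

\end{document}
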